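\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\F{\mathcal F}
\def\P{\mathcal P}
\def\M{\mathcal M}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\def\one{\mathbf 1}

\numberwithin{equation}{section}

\begin{document}

\title[Rauzy theorem for toral endomorphisms]{A short proof of Rauzy theorem for ergodic toral endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A35, 11K16; Secondary 37A44, 42A55}

\begin{abstract}
Bergelson and Downarowicz proved that, for any ergodic toral endomorphism and any F\o lner sequence in $\N$, a point $y$ is deterministic if and only if $x+y$ is normal for every normal point $x$. We give a short, self-contained proof in which both implications come from one finite Riesz product. It requires no Bernoulli factors, no measures of maximal entropy, no theorem on lifting generic points and no induction on the dimension. Combined with known results on specification, the argument also applies to ergodic endomorphisms of all compact metrizable Abelian groups.
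\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S1}

Let $r\ge2$ be an integer. A real number is \emph{normal in base $r$} if its orbit under the map $x\mapsto rx$ of the circle $\T=\R/\Z$ is uniformly distributed. It is \emph{deterministic in base $r$} if every limit of the empirical measures of this orbit has entropy zero. G.~Rauzy \cite{Ra} discovered that $y$ is deterministic exactly when the translation $x\mapsto x+y$ takes normal numbers to normal numbers. As in \cite{BD}, we call the statement that deterministic points preserve normality the ``necessity'', and its converse the ``sufficiency''.

V.~Bergelson and T.~Downarowicz \cite[Theorem 6.32]{BD} extended Rauzy theorem to every ergodic endomorphism $A$ of the torus $\T^d$, with averages taken along an arbitrary F\o lner sequence in $\N$ (see Theorem~\ref{main} below). The hyperbolic case, with ordinary averages, had been stated by T.~Kamae \cite{K2}; see the discussion following \cite[Question 6.15]{BD}.

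In \cite{BD}, the necessity is deduced from Berg's theorem on the uniqueness of the measure of maximal entropy. For the sufficiency, one first passes to a factor in which a single character separates orbits. Sinai's factor theorem and its relative version, due to Thouvenot, then supply a suitable joining. This joining is realized by a pair of points with the help of a lifting theorem, which rests on \cite{DW} and \cite{Da}, and whose F\o lner version is sketched in \cite{BD} and proved in \cite{Do}. Finally, non-surjective polynomials in $A$ are handled by Yuzvinskii's addition formula and an induction on~$d$.

The purpose of this paper is to prove the same theorem without any of these tools. The proof of the sufficiency has two main points.
\begin{itemize}
\item A measure $\nu$ of positive entropy carries a nonzero martingale difference. Using it as the coefficient of a Riesz product, we obtain an explicit coupling of the Haar measure with $\nu$ under which $x+y$ is biased. The same character is applied to $x$ and to $y$, so polynomials in $A$ never appear.
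\item The coupling need not be realized by a pair of points. We use it only to estimate the integral of a \emph{continuous} function of $y$, namely the largest bias that can be obtained by adding to $y$ a well distributed orbit segment. It then remains to glue the maximizing segments together.
\end{itemize}

Several ingredients have predecessors. Riesz products on compact groups go back to \cite{HZ}. They were built along lacunary orbits of characters in \cite{FFRS} and \cite{FSV}, in order to correlate orbits with a prescribed sequence, and Lemma~\ref{riesz} is of that known kind (see also \cite[Lemma 6.4]{HJLZ}). Couplings made from conditional probabilities occur in Furstenberg's proof that two processes of positive entropy are never disjoint \cite{F}. A related characterization of deterministic sequences by correlations is credited to Kamae in \cite[Proposition 5.21]{AKLR}; see also \cite{K1}. The necessity is an instance of the classical disjointness of K-systems from systems of entropy zero, and the inequality we use to prove it is a form of Kelly's bound on betting with side information \cite{Ke}. Lemma~\ref{glue} is a version of Marcus' specification property \cite{M} (compare \cite[Lemma 2.4]{Do}), for which we give a short direct proof. Well distributed segments of slowly growing lengths are also used in \cite[Section 3]{Do} to deal with F\o lner sequences.

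The paper is organized as follows. Section~\ref{S2} contains the definitions, the statement of the theorem and the textbook facts on which the proof relies. In Section~\ref{S3} we introduce the Riesz product and prove the necessity. The sufficiency is proved in Section~\ref{S4}. Section~\ref{S5}, which is not needed for the toral case, extends the theorem to compact Abelian groups.

\section{Background material}\label{S2}

Throughout Sections \ref{S2}--\ref{S4}, $A$ is a nonsingular integer $d\times d$ matrix acting on $\T^d=\R^d/\Z^d$, and the normalized Haar measure $\lambda$ is ergodic for $A$. Equivalently, no eigenvalue of $A$ is a root of unity (see \cite[Section 1.5]{W}). The characters of $\T^d$ are the functions $\chi(x)=e^{2\pi i\langle k,x\rangle}$, $k\in\Z^d$. By ergodicity, if $\chi$ is nontrivial then the characters $\chi\circ A^t$, $t\ge0$, are pairwise distinct, and hence orthogonal. Intervals of time are understood as sets of integers, and logarithms are natural.

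\begin{defn}
A sequence $\F=(F_n)_{n\ge1}$ of nonempty finite subsets of $\N$ is a \emph{F\o lner sequence} if
$$
\beta_n:=\frac{|F_n\triangle(F_n+1)|}{|F_n|}\longrightarrow0.
$$
\end{defn}

This forces $|F_n|\to\infty$, but we assume nothing about the rate of growth or the location of the sets $F_n$. For $x\in\T^d$, let $\M_\F(x)$ be the set of weak* accumulation points of the measures $\frac1{|F_n|}\sum_{t\in F_n}\delta_{A^tx}$. All its elements are $A$-invariant.

\begin{defn}
A point $x$ is \emph{$\F$-normal} if $\M_\F(x)=\{\lambda\}$, and \emph{$\F$-deterministic} if all measures in $\M_\F(x)$ have entropy zero. The sets of such points are denoted by $\mathcal N_\F$ and $\mathcal D_\F$, respectively. We also let
$$
\mathcal N_\F^\perp=\{y: x+y\in\mathcal N_\F\text{ for every }x\in\mathcal N_\F\}.
$$
\end{defn}

\begin{thm}[{\cite[Theorem 6.32]{BD}}]\label{main}
For every ergodic toral endomorphism $A$ and every F\o lner sequence $\F$ in $\N$,
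$$
\mathcal D_\F=\mathcal N_\F^\perp.
$$
\end{thm}

We will use three classical facts.
\begin{enumerate}
\item (Weyl's criterion) A point $x$ is $\F$-normal if and only if $\sum_{t\in F_n}\chi(A^tx)=o(|F_n|)$ for every nontrivial character $\chi$.
\item (Kronecker's theorem) If all roots of a monic integer polynomial lie in the closed unit disc, then each of them is zero or a root of unity.
\item The entropy $h(\nu)$ of an invariant measure $\nu$ is the supremum, over finite Borel partitions $\P$, of the quantity
\begin{equation}\label{ent}
\lim_{n\to\infty}\frac1nH_\nu(\P^n)=H_\nu\Bigl(\P\Bigm|\bigvee_{t\ge1}A^{-t}\P\Bigr),
\end{equation}
where $\P^n=\bigvee_{t=0}^{n-1}A^{-t}\P$ (see \cite[Chapter 4]{W}).
\end{enumerate}

\section{Riesz products and the ``necessity'' in Rauzy theorem}\label{S3}

\begin{lem}\label{riesz}
For every nontrivial character $\chi$ there is an $L\in\N$ with the following property. Let $S\subset\{0,L,2L,\dots\}$ be finite, and let $a_s$, $s\in S$, be complex numbers with $|a_s|\le1$. Then the nonnegative function
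$$
R(x)=\prod_{s\in S}\bigl(1+\Re(\bar a_s\,\chi(A^sx))\bigr)
$$
satisfies $\int R\,d\lambda=1$ and, for every integer $t\ge0$,
$$
\int\chi(A^tx)R(x)\,d\lambda(x)=
\begin{cases}a_t/2,&t\in S,\\0,&t\notin S.\end{cases}
$$
\end{lem}

\begin{proof}
Let $k\neq0$ be the frequency of $\chi$ and let $B$ be the transpose of $A$, so that $\chi\circ A^t$ has frequency $B^tk$. The monic rational polynomial $p$ of least degree with $p(B)k=0$ divides the characteristic polynomial of $A$. So it has integer coefficients and, by Kronecker's theorem, a root $\alpha$ with $|\alpha|>1$. Every integer polynomial $f$ with $f(B)k=0$ is divisible by $p$, and hence $f(\alpha)=0$. Choose $L$ so large that
$$
\eta:=\sum_{i\ge1}|\alpha|^{-iL}<1-|\alpha|^{-1}.
$$

Consider a sum $\sigma=\sum_{s\in S}\eps_s\alpha^s$ with $\eps_s\in\{-1,0,1\}$ not all zero, and let $m$ be the largest index with $\eps_m\neq0$. Then $|\sigma-\eps_m\alpha^m|\le\eta|\alpha|^m$, and so
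$$
|\alpha|^{m-1}<|\sigma|<|\alpha|^{m+1}.
$$
In particular, $\sigma\neq0$. Moreover, if $\alpha^t+\sigma=0$ then $m=t$ and $|1+\eps_t|\le\eta$, that is, $\eps_t=-1$. The remaining terms of $\sigma$ then add up to zero, so their coefficients all vanish.

Now write the factors of $R$ as $1+\frac12\bar a_s\,\chi\circ A^s+\frac12a_s\,\bar\chi\circ A^s$ and expand the product. The resulting terms have frequencies $\sum_s\eps_sB^sk$. By the above, only the term $1$ has frequency $0$. Likewise, the only term that can have frequency $-B^tk$ is $\frac12a_t\,\bar\chi\circ A^t$, which is present when $t\in S$.
\end{proof}

\begin{prop}\label{nec}
$\mathcal D_\F\subset\mathcal N_\F^\perp$.
\end{prop}

\begin{proof}
Let $x\in\mathcal N_\F$, $y\in\mathcal D_\F$, and let $\xi$ be an accumulation point of the measures $\frac1{|F_n|}\sum_{t\in F_n}\delta_{(A^tx,A^ty)}$. Then $\xi$ is $(A\times A)$-invariant, and its marginals are $\lambda$ and a measure $\nu$ with $h(\nu)=0$. By Weyl's criterion, we need to show that $\int\chi(u)\chi(v)\,d\xi(u,v)=0$ for every nontrivial character $\chi$. Since $\chi(v)$ is a uniform limit of simple functions, it suffices to prove that
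$$
J:=\int\chi(u)\one_Q(v)\,d\xi(u,v)=0
$$
for every Borel set $Q$.

Put $a=J/2$ and $\P=\{Q,Q^{\mathsf c}\}$, and take $L$ from Lemma~\ref{riesz}. For $N\in\N$, the function
$$
R_C(u)=\prod_{i=0}^{N-1}\bigl(1+\one_Q(A^{iL}v)\Re(\bar a\,\chi(A^{iL}u))\bigr)
$$
depends on $v$ only through the atom $C=C(v)$ of $\P^{NL}$ containing $v$. By the lemma, the mixture $R=\sum_C\nu(C)R_C$ has $\lambda$-integral $1$. Since $\nu(C)R_C\le R$, we have, $\xi$-almost everywhere,
$$
\log R_{C(v)}(u)\le-\log\nu(C(v))+R(u)-1.
$$
Integrating and using the invariance of $\xi$, we get
$$
N\int\one_Q(v)\log\bigl(1+\Re(\bar a\chi(u))\bigr)\,d\xi\le H_\nu(\P^{NL})=o(N).
$$
Thus the integral on the left is nonpositive. As $\log(1+s)\ge s-s^2$ for $|s|\le\frac12$, this integral is at least $\Re(\bar aJ)-|a|^2=|J|^2/4$. Hence $J=0$.
\end{proof}

\section{The ``sufficiency'' in Rauzy theorem}\label{S4}

Given $y\notin\mathcal D_\F$, we will build an $\F$-normal point $x$ such that $x+y$ is not $\F$-normal. We first find suitable finite orbit segments, then show how to glue segments together, and finally decide where to place them.

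\subsection{Finite orbit segments}
For a function $f$ on $\T^d$ write $E_Nf=\frac1N\sum_{t=0}^{N-1}f\circ A^t$. Enumerate the nontrivial characters as $\psi_1,\psi_2,\dots$, and for $N\ge2$ define the closed set
$$
G_N=\Bigl\{x:\sum_{i\ge1}2^{-i}|E_N\psi_i(x)|\le N^{-1/4}\Bigr\}.
$$
By orthogonality, $\|E_N\psi_i\|_{L^2(\lambda)}=N^{-1/2}$. So Markov's inequality gives
\begin{equation}\label{good}
\lambda(G_N^{\mathsf c})\le N^{-1/4},
\end{equation}
and in particular $G_N$ is nonempty.

\begin{prop}\label{bias}
Let $\nu$ be an invariant measure with $h(\nu)>0$. There exist a nontrivial character $\chi$ and a number $c>0$ such that the continuous functions
$$
\phi_N(y)=\max_{x\in G_N}\Re E_N\chi(x+y)
$$
satisfy $\int\phi_N\,d\nu>c$ for all sufficiently large $N$.
\end{prop}

\begin{proof}
By \eqref{ent}, some finite partition $\P$ has an atom $Q$ which is not measurable, modulo $\nu$, with respect to $\Sigma=\bigvee_{t\ge1}A^{-t}\P$. Let
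$$
g=\one_Q-\mathbb E_\nu(\one_Q\mid\Sigma),
$$
using a $\Sigma$-measurable version of the conditional expectation with values in $[0,1]$. Then $|g|\le1$, $\mathbb E_\nu(g\mid\Sigma)=0$, and $g\circ A^s$ is $\Sigma$-measurable for all $s\ge1$. The signed measure $g\,d\nu$ is nonzero and has total mass zero, so $\gamma:=\int g\chi\,d\nu\neq0$ for some nontrivial character $\chi$. Multiplying $g$ by a constant of modulus one, we may assume that $\gamma>0$.

Take $L$ from Lemma~\ref{riesz}, let $S=L\Z\cap[0,N)$, and define
$$
K(x,y)=\prod_{s\in S}\Bigl(1+\Re\bigl(\overline{g(A^sy)}\,\chi(A^sx)\bigr)\Bigr)\ge0.
$$
We claim that the measure $d\kappa=K(x,y)\,d\lambda(x)\,d\nu(y)$ has marginals $\lambda$ and $\nu$. Indeed, $\int K\,d\lambda(x)=1$ for every $y$, by the lemma. Next, fix $x$. The first factor of $K$ has conditional expectation $1$ given $\Sigma$, while the other factors are $\Sigma$-measurable. So the first factor can be deleted without changing $\int K\,d\nu(y)$. By the invariance of $\nu$, the same argument deletes the remaining factors one after another, and we get $\int K\,d\nu(y)=1$.

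Since $\chi(A^t(x+y))=\chi(A^tx)\chi(A^ty)$, the lemma also yields
$$
\int E_N\chi(x+y)\,d\kappa=\frac1{2N}\sum_{s\in S}\int g(A^sy)\chi(A^sy)\,d\nu(y)=\frac{|S|\gamma}{2N}\ge\frac\gamma{2L}.
$$
On the other hand, $\Re E_N\chi(x+y)\le\phi_N(y)+2\cdot\one_{G_N^{\mathsf c}}(x)$ for all $x,y$. Integrating this against $\kappa$ and using \eqref{good}, we obtain
$$
\int\phi_N\,d\nu\ge\frac\gamma{2L}-2N^{-1/4}.
$$
So we can take $c=\gamma/(4L)$.
\end{proof}

\subsection{Gluing orbit segments}
By a \emph{tiling} we will mean a partition of $\N$ into consecutive intervals $I_j=[t_j,t_j+\ell_j)$, $j\ge1$.

\begin{lem}\label{glue}
For every tiling with $\ell_j\to\infty$ and all points $x_1,x_2,\ldots\in\T^d$, there exist a point $x\in\T^d$ and sets $I_j'\subset I_j$ such that
$$
\frac{|I_j'|}{\ell_j}\to1\quad\text{and}\quad\max_{t\in I_j'}\dist(A^tx,A^{t-t_j}x_j)\to0.
$$
\end{lem}

\begin{proof}
Write $\R^d=U\oplus V$, where $U$ and $V$ are $A$-invariant and correspond to the eigenvalues of modulus $>1$ and $\le1$, respectively. By Dirichlet's approximation theorem, there are arbitrarily large $q$ such that $|\alpha^q-1|<\frac12$ for all eigenvalues $\alpha$ of modulus $1$. Fix such a $q$ for which, in addition, $|\alpha|^q<\frac12$ for all eigenvalues of modulus $<1$, and put
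$$
P=A^q(A^q-\mathrm{Id}).
$$
This integer matrix preserves $U$ and $V$, and its spectral radius on $V$ is less than $1$. It is nonsingular, because no eigenvalue of $A$ is zero or a root of unity. So all powers of $P$ are surjective on $\T^d$. For some $\theta\in(0,1)$ and all $n\ge0$ we have
$$
\|A^{-n}|_U\|=O(\theta^n),\qquad\|P^n|_V\|=O(\theta^n),\qquad\|A^n|_V\|=O((n+1)^d).
$$

Let $m_j=\lfloor\ell_j^{1/3}\rfloor$, $s_j=t_j+m_j^2$ and $I_j'=[s_j,t_{j+1})$. Clearly, $|I_j'|/\ell_j\to1$. We define vectors $u_j\in U$ inductively. By the surjectivity of $P^{m_j}$, there is a $w_j\in[0,1)^d$ such that
\begin{equation}\label{jump}
P^{m_j}w_j\equiv A^{s_j-t_j}x_j-A^{s_j}(u_1+\dots+u_{j-1})\pmod{\Z^d}.
\end{equation}
Decompose $w_j=w_j^U+w_j^V$ and set $u_j=A^{-s_j}P^{m_j}w_j^U$. The components $w_j^U$ and $w_j^V$ are bounded uniformly in $j$. Therefore, for $0\le t\le t_i$,
\begin{equation}\label{tail}
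\|A^tu_i\|=O(\theta^{t_i-t}\rho_i),\quad\text{where }\rho_i=\theta^{m_i^2}\|P\|^{m_i}\to0.
\end{equation}
In particular, the series $\sum_iu_i$ converges. Let $x$ be its sum modulo $\Z^d$. For $t\in I_j'$, applying the integer matrix $A^{t-s_j}$ to \eqref{jump}, we get
$$
A^tx-A^{t-t_j}x_j\equiv-A^{t-s_j}P^{m_j}w_j^V+\sum_{i>j}A^tu_i\pmod{\Z^d}.
$$
The first term on the right is $O(\ell_j^d\theta^{m_j})$. The second is $O(\sup_{i>j}\rho_i)$ by \eqref{tail}, because the numbers $t_i-t$, $i>j$, are distinct positive integers. Both bounds tend to zero.
\end{proof}

\subsection{A tiling adapted to the F\o lner sequence}
Given a tiling and a finite set $F\subset\N$, let $F^*$ be the union of those $I_j$ for which $t_j\in F$.

\begin{lem}\label{tile}
Let $c\in\R$, and let $b_N:\N\to[-1,1]$, $N\ge N_0$, be functions such that
$$
\limsup_{n\to\infty}\frac1{|F_n|}\sum_{t\in F_n}b_N(t)>c\quad\text{for every }N\ge N_0.
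$$
Then there is a tiling with $N_0\le\ell_j\to\infty$ such that
\begin{enumerate}
\item[(a)] $|F_n\triangle F_n^*|=o(|F_n|)$,
\item[(b)] $\sum_{j:\,t_j\in F_n}\ell_j\,b_{\ell_j}(t_j)>c|F_n|$ for infinitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed in stages $N=N_0,N_0+1,\dots$. Suppose that the stages before $N$ have covered $[1,M)$, where $M=1$ if $N=N_0$. For each $r\in[0,N)$, consider the trial tiling which continues with one interval of length $N+r$, followed by infinitely many intervals of length $N$. Every $t\ge M+N$ is the left endpoint of an interval (of length $N$) in exactly one of these $N$ tilings. Hence the sum in (b), averaged over $r$, differs from $\sum_{t\in F_n}b_N(t)$ by a quantity bounded independently of $n$. It follows that one of the trial tilings satisfies the inequality in (b) for some $n\ge N$.

At stage $N$ we follow this trial tiling, adding at least one interval, until we have covered $F_n$ and also the finitely many sets $F_m$ with $\beta_m>(N+1)^{-2}$. Later stages do not affect the sum associated with $F_n$, so (b) holds.

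To prove (a), let $N=N(n)$ be the last stage whose intervals meet $F_n$. Since $|F_n|\to\infty$, we have $N(n)\to\infty$. If $N>N_0$ then $F_n$ was not covered before stage $N$, and so $\beta_n\le N^{-2}$. An interval $I_j$ which meets $F_n\triangle F_n^*$ meets both $F_n$ and its complement. Thus it has length less than $2N$ and contains a point of $F_n\triangle(F_n+1)$. Consequently,
$$
|F_n\triangle F_n^*|\le2N\beta_n|F_n|\le\frac{2|F_n|}N.\qedhere
$$
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{nec}, it remains to show that a point $y\notin\mathcal D_\F$ does not belong to $\mathcal N_\F^\perp$. Choose $\nu\in\M_\F(y)$ with $h(\nu)>0$, and take $\chi$, $c$ and $\phi_N$ from Proposition~\ref{bias}. Since $\phi_N$ is continuous, the functions $b_N(t)=\phi_N(A^ty)$, for $N$ large, satisfy the assumption of Lemma~\ref{tile}. Take the tiling provided by that lemma. For each $j$, choose $x_j\in G_{\ell_j}$ attaining the maximum which defines $\phi_{\ell_j}(A^{t_j}y)$, and let $x$ be given by Lemma~\ref{glue}.

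Characters are bounded and uniformly continuous. So, for every nontrivial character $\psi$, the definition of $G_{\ell_j}$ gives
$$
\sum_{t\in I_j}\psi(A^tx)=\ell_jE_{\ell_j}\psi(x_j)+o(\ell_j)=o(\ell_j),
$$
while the choice of $x_j$ gives
$$
\Re\sum_{t\in I_j}\chi(A^t(x+y))=\ell_j\Re E_{\ell_j}\chi(x_j+A^{t_j}y)+o(\ell_j)=\ell_j\,b_{\ell_j}(t_j)+o(\ell_j).
$$
We sum these relations over all $j$ with $t_j\in F_n$. By (a), the lengths $\ell_j$ add up to $|F_n^*|\sim|F_n|\to\infty$, so the errors add up to $o(|F_n|)$. Again by (a), replacing $F_n^*$ with $F_n$ changes the sums by $o(|F_n|)$. Thus the first relation shows that $x$ is $\F$-normal. The second, together with (b), shows that
$$
\limsup_{n\to\infty}\frac1{|F_n|}\Re\sum_{t\in F_n}\chi(A^t(x+y))\ge c>0,
$$
so $x+y$ is not $\F$-normal.
\end{proof}

\section{Endomorphisms of other compact Abelian groups}\label{S5}

The structure of the torus was used only in Lemmas~\ref{riesz} and~\ref{glue}. If we quote known results in place of the latter, we obtain a positive answer to \cite[Question 6.15]{BD} for all Abelian groups, with no restriction on entropy.

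\begin{thm}
Let $A$ be a continuous surjective endomorphism of a compact metrizable Abelian group $X$, ergodic for the Haar measure. Then $\mathcal D_\F=\mathcal N_\F^\perp$ for every F\o lner sequence $\F$ in $\N$.
\end{thm}

\begin{proof}
The natural extension of $(X,A)$ is an ergodic automorphism of a compact metrizable Abelian group. Every such automorphism has the weak specification property \cite{Da}, and every system with this property satisfies the conclusion of Lemma~\ref{glue} \cite[Lemma 2.4]{Do}. This conclusion passes to the continuous factor $(X,A)$.

We turn to Lemma~\ref{riesz}. Write the dual group additively, as a $\Z[z]$-module in which $z\chi=\chi\circ A$. By surjectivity and ergodicity, $z$ and $z^n-1$ ($n\ge1$) act injectively. In particular, the characters $z^t\chi$ are still distinct when $\chi$ is nontrivial. Let $\mathfrak p$ be maximal among the annihilators of nonzero elements of $\Z[z]\chi$. It is a prime ideal containing the annihilator of $\chi$. The image $\alpha$ of $z$ in the fraction field $\Bbbk$ of $\Z[z]/\mathfrak p$ is neither zero nor a root of unity. Hence $\Bbbk$ has an absolute value with $|\alpha|>1$. Indeed, if $\alpha$ is transcendental over the prime field, one is given by the degree. Otherwise $\Bbbk$ is a number field, and one exists by Kronecker's theorem (it is non-Archimedean if necessary).

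Repeat the proof of Lemma~\ref{riesz} with this absolute value, requiring also that $\eta<|2|$ if $2\neq0$ in $\Bbbk$. As before, $\sigma\neq0$, and a relation $z^t\chi+\sum_s\eps_sz^s\chi=0$ forces $t\in S$ and $\eps_s=0$ for $s\neq t$. The relation thus reduces to $(1+\eps_t)\chi=0$. So the lemma holds as stated unless $\chi$ has order two, in which case $a_t/2$ is replaced by $\Re a_t$. This change is harmless. Proposition~\ref{nec} uses only the equality $\int R\,d\lambda=1$. In Proposition~\ref{bias}, $g$ is real when $\chi$ is real, so the integral $\int E_N\chi(x+y)\,d\kappa$ is merely doubled. The rest of the proof is unchanged.
\end{proof}

\end{document}
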